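\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{Necessary and sufficient conditions for the stability of sound-hard acoustic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the stability of sound-hard scattering under variations of the scatterer. The approximation condition in Mosco convergence is equivalent to convergence of the scattered fields in measure with respect to the wavenumber. Convergence is uniform near a given wavenumber if and only if, in addition, no quasimode at that wavenumber concentrates on the scatterer. A uniform decay estimate holds for all scatterers outside a small set of wavenumbers.

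We also prove Mosco convergence for finite unions of hypersurfaces with arbitrary intersections, provided the limit hypersurfaces are $C^{1,1}$. In dimension at least $3$ this fails in $C^{1,\alpha}$ for every $\alpha<1$.
\end{abstract}

\section{Introduction}

Let a plane wave $u^i(x)=\rme^{\rmi kx\cdot d}$, with wavenumber $k>0$ and direction $d\in\mathbb{S}^{N-1}$, $N\geq2$, hit a sound-hard body $K$. The \emph{total field} $u=u_{K,k,d}$ and the \emph{scattered field} $u^s=u-u^i$ satisfy
\begin{equation}\label{scat}
\left\{\begin{array}{ll}
\Delta u+k^2u=0&\text{in }\R^N\setminus K\\
\nabla u\cdot\nu=0&\text{on }\partial K\\
\partial_ru^s-\rmi ku^s=o(r^{-(N-1)/2})&\text{as }r=|x|\to\infty.
\end{array}\right.
\end{equation}
By a \emph{scatterer} we mean a nonempty compact set $K$ with connected complement such that $H^1(B\setminus K)$ is compactly embedded in $L^2(B\setminus K)$, where $B$ is an open ball containing $K$. This is the usual setting for the well-posedness of \eqref{scat}, see \cite{Wil}.

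The \emph{far-field pattern} is $u^\infty_{K,k,d}(\hat x)=\lim_{r\to\infty}r^{(N-1)/2}\rme^{-\rmi kr}u^s(r\hat x)$. As a function of $(\hat x,d)$, it is the kernel of the \emph{far-field operator} $F_K(k)$ on $L^2(\mathbb{S}^{N-1})$. Outside a ball one has the decay estimate
\begin{equation}\label{decay}
|u^s(x)|\leq E|x|^{-(N-1)/2}.
\end{equation}

We ask when the fields of a sequence of scatterers $K_n$ approaching $K$ converge to the field of $K$. Our starting point is the work of Menegatti and Rondi \cite{MR}, which contains three results. The fields converge if the spaces $H^1(B\setminus K_n)$ converge in the sense of Mosco and satisfy a Sobolev inequality uniformly in $n$, \cite[Proposition~2.15]{MR}. On classes of scatterers with these two properties the constant in \eqref{decay} is uniform, \cite[Corollary~3.3]{MR}. Finally, Hausdorff convergence implies Mosco convergence for unions of uniformly Lipschitz hypersurfaces that meet only along their boundaries, in a controlled way, \cite[Theorem~3.8]{MR}.

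The last result builds on work of Giacomini \cite{Gia}. In the plane much more is true, by \cite{CD,BV}. The theory was developed in \cite{LPRX,LRX}, and its most general form known to us is due to Fornoni and Rondi \cite{FR}. They glue hypersurfaces along singular sets of codimension two, still with a prescribed modulus of separation. For scattering they still rely on a uniform Sobolev inequality, which they obtain by excluding cusps. They also treat $W^{1,p}$ spaces and variable coefficients, which we do not consider.

Here we determine what survives of the three results when the uniform Sobolev inequality and the conditions on the intersections are removed.

For stability we assume only that $K_n$ lies eventually in every neighbourhood of $K$. Let (M) denote the approximation half of Mosco convergence: every function of $H^1(B\setminus K)$ is a strong limit of functions of $H^1(B\setminus K_n)$. Theorem~\ref{measuretheo} states that (M) alone makes the fields converge away from $K$, uniformly in $x$ and $d$ and in measure with respect to $k$. Conversely, convergence of the far-field operators on any set of wavenumbers of positive measure implies (M). Theorem~\ref{localtheo} states that the convergence is uniform near $k_0$ if and only if (M) holds and $k_0$ is not \emph{trapped}, that is, no quasimode at $k_0$ concentrates on $K$. The lowest trapped wavenumber is given by a Rayleigh quotient, and it is the exact end of the initial range of stability, see Corollary~\ref{rangecor}. The convergence is uniform down to $k=0$ also for $N=2$, a case excluded in \cite{MR}.

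For the decay, Theorem~\ref{decaytheo} shows that every scatterer in a given ball satisfies \eqref{decay} for all $d$ and for all $k$ in a given compact interval, apart from a set of measure at most $C/E$. The constant $C$ is independent of the scatterer. The exceptional set cannot be omitted.

For unions of Lipschitz hypersurfaces in arbitrary position, Theorem~\ref{Moscotheo} characterizes the limit configurations at which Mosco convergence always holds. They include those of \cite{MR,FR}. They also include all finite unions of $C^{1,1}$, convex or polyhedral hypersurfaces, however these cross, touch or overlap. Yet for $N\geq3$ Mosco convergence may fail for translates of two graphs that are $C^{1,\alpha}$ for all $\alpha<1$, see Theorem~\ref{countertheo}.

Several ideas come from elsewhere. Rauch and Taylor \cite{RT} obtained strong convergence of functions of the Laplacian, and of wave operators, under rough perturbations of the domain. This is a time-dependent precursor of the direct part of Theorem~\ref{measuretheo}. Arrieta and Carvalho \cite{AC} characterized spectral convergence in bounded domains through a Rayleigh quotient of the kind used here. The resonances of nearly closed cavities were studied by Beale \cite{Bea}, and our proof of instability is in the spirit of inside-outside duality, see \cite{EP}. Small sets of frequencies are discarded in \cite{LSW}, for a fixed scatterer at high frequency.

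The paper is arranged as follows. Section~\ref{stabsec} contains the stability theorems and Section~\ref{decaysec} the decay estimate. Unions of hypersurfaces are treated in Section~\ref{geosec}. The counterexamples are collected in Section~\ref{exsec}.

\section{Stability of the scattering problem}\label{stabsec}

We write $x=(x',x_N)\in\R^{N-1}\times\R$. Open balls are denoted by $B_s(x)$ in $\R^N$ and by $B'_s(x')$ in $\R^{N-1}$, the centre being omitted if it is the origin. The open $s$-neighbourhood of a set $E$ is $B_s(E)$.

After a dilation, all scatterers lie in $\overline{B_R}$ with $R<1$. We set $\Omega=B_1$ and $\Gamma=\partial\Omega=\mathbb{S}^{N-1}$. The product and norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\|\cdot\|_2$. The product of $L^2(\Gamma)$, and the duality between $H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$ that extends it, are denoted by $\langle\cdot,\cdot\rangle$. We use the same letter for a function and its trace on $\Gamma$.

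\subsection{Mosco convergence and trapped wavenumbers}

Throughout this section $K$ and $K_n$, $n\in\mathbb{N}$, are scatterers such that
\begin{equation}\label{upper}
\text{for every $\delta>0$ we have $K_n\subset B_\delta(K)$ for $n$ large.}
\end{equation}
In particular $|K_n\setminus K|\to0$. We identify $u$ with the pair $(u,\nabla u)$ extended by zero. Then $A=H^1(\Omega\setminus K)$ and $A_n=H^1(\Omega\setminus K_n)$ are closed subspaces of $X=L^2(\Omega,\mathbb{C}^{N+1})$. Their trace operators on $\Gamma$ are uniformly bounded. Consider the condition
\begin{equation}\tag{M}
\text{every $u\in A$ is the strong limit in $X$ of a sequence $u_n\in A_n$.}
\end{equation}
\emph{Mosco convergence} of $A_n$ to $A$ means that (M) holds and that all weak cluster points in $X$ of bounded sequences $u_n\in A_n$ belong to $A$. Under \eqref{upper} it amounts to (M) together with $|K\setminus K_n|\to0$, compare \cite[Lemma~2.3]{MR}.

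For $0<\delta<1-R$ let $D_\delta=\Omega\setminus\overline{B_\delta(K)}$. Let $\eta_\delta$ be a smooth function with values in $[0,1]$, equal to $0$ near $\overline{B_{\delta/2}(K)}$ and to $1$ outside $B_\delta(K)$. We put
$$e_k(u,\varphi)=(\nabla u,\nabla\varphi)-k^2(u,\varphi).$$

If $z_n\in A_n$ is bounded in $X$ and $z\in A$, we write $z_n\rightharpoonup z$ when $z_n$ and $\nabla z_n$ converge to $z$ and $\nabla z$ weakly in $L^2(\Omega\setminus K)$. Nothing is required on $K$. By \eqref{upper}, every bounded sequence has a subsequence converging in this sense. If $z_n\rightharpoonup z$, then $\eta_\delta z_n\to\eta_\delta z$ weakly in $H^1(\Omega)$. Hence $z_n\to z$ strongly in $L^2(D_\delta)$ and $L^2(\Gamma)$, and weakly in $H^{1/2}(\Gamma)$. If moreover $\varphi_n\in A_n$ converges in $X$ to $\varphi\in A$, then $e_k(z_n,\varphi_n)\to e_k(z,\varphi)$.

Let $\cL_n$ be the nonnegative Neumann Laplacian of $\Omega\setminus K_n$. Its spectrum is discrete. For $\lambda$ outside the spectrum and $g\in L^2(\Gamma)$, let $W_n(\lambda)g$ be the solution $w\in A_n$ of
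$$(\nabla w,\nabla\varphi)-\lambda(w,\varphi)=\langle g,\varphi\rangle\quad\text{for all }\varphi\in A_n.$$
We define $\cL$ and $W(\lambda)$ in the same way for $K$.

\begin{lem}\label{calculus}
Assume \textnormal{(M)}. Then $W_n(-1)g\to W(-1)g$ in $X$ for all $g\in L^2(\Gamma)$.

Let $h$ be continuous on $[0,\infty)$ with a finite limit at infinity. If $f_n\in L^2(\Omega\setminus K_n)$ converges in $L^2(\Omega)$ to $f\in L^2(\Omega\setminus K)$, then $h(\cL_n)f_n\to h(\cL)f$ in $L^2(\Omega)$.
\end{lem}

\begin{proof}
Let $w_n\in A_n$ and $w\in A$ represent the functional $(f,\varphi)+\langle g,\varphi\rangle$ in the product of $X$. Take $v_n\in A_n$ converging to $w$ and put $y_n=w_n-v_n$. Along any subsequence with $y_n\rightharpoonup y$,
$$\|y_n\|_X^2=(f,y_n)+\langle g,y_n\rangle-(v_n,y_n)_X\to(f,y)+\langle g,y\rangle-(w,y)_X=0.$$
So $w_n\to w$, and $f=0$ gives the first claim.

Extend $(\cL_n+1)^{-1}$ by zero to a nonnegative contraction of $L^2(\Omega)$. The case $g=0$ shows that these operators converge strongly to $(\cL+1)^{-1}$ on $L^2(\Omega\setminus K)$, a space that is invariant under the limit. The same then holds for polynomials in these operators and, by uniform approximation, for continuous functions of them.
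\end{proof}

\begin{defin}\label{trapdef}
A number $k\geq0$ is a \emph{trapped wavenumber} if, along a subsequence, there are $\delta_n\to0$ and $w_n\in A_n$ such that $\|w_n\|_2=1$, $w_n=0$ outside $B_{\delta_n}(K)$, and
$$\sup\{|e_k(w_n,\varphi)|:\ \varphi\in A_n,\ \|\varphi\|_X\leq1\}\to0.$$
We call such a sequence a \emph{quasimode}. The set of trapped wavenumbers is denoted by $\Sigma$.
\end{defin}

A diagonal argument shows that $\Sigma$ is closed. Testing with $w_n$ shows that a quasimode is bounded in $X$ and satisfies $\|\nabla w_n\|_2\to k$.

\begin{lem}\label{localize}
Let $k_n\geq0$ converge to $k$. Let $C_n:H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ be uniformly bounded operators with $\re\langle C_n\psi,\psi\rangle\leq0$ for all $\psi$. Suppose that, along a subsequence, $z_n\in A_n$, $z_n\rightharpoonup0$ and
$$\sup\{|e_{k_n}(z_n,\varphi)-\langle C_nz_n,\varphi\rangle|:\ \varphi\in A_n,\ \|\varphi\|_X\leq1\}\to0.$$
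Then $z_n\to0$ in $H^{1/2}(\Gamma)$. If $z_n$ does not tend to $0$ in $X$, then $k\in\Sigma$.
\end{lem}

\begin{proof}
Test with $\eta_\delta^2z_n$ and take real parts. Since $z_n\to0$ in $L^2(D_{\delta/2})$, we get $\|\eta_\delta\nabla z_n\|_2\to0$. Thus $\eta_\delta z_n\to0$ in $X$ for every $\delta$, which gives the first claim.

Choose $\delta_n\to0$ so slowly that $\eta_{\delta_n}z_n\to0$ in $X$, and let $w_n=(1-\eta_{\delta_n})z_n$. The norm of $e_k(w_n,\cdot)$ on $A_n$ tends to zero. In particular $\|w_n\|_X^2=(1+k^2)\|w_n\|_2^2+o(1)$. Along a subsequence on which $\|z_n\|_X$ stays away from zero, $w_n/\|w_n\|_2$ is therefore a quasimode.
\end{proof}

We define $k_*\in[0,\infty]$ by
\begin{equation}\label{kstar}
k_*=\lim_{\delta\to0}\ \liminf_{n\to\infty}\ \inf\{\|\nabla w\|_2:\ w\in A_n,\ \|w\|_2=1,\ w=0\text{ outside }B_\delta(K)\}.
\end{equation}
The limit exists by monotonicity.

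\begin{lem}\label{threshold}
We have $\Sigma\subset[k_*,\infty)$. If \textnormal{(M)} holds and $k_*<\infty$, then $k_*\in\Sigma$.
\end{lem}

\begin{proof}
The first claim follows by inserting a quasimode in \eqref{kstar}.

If $k_*<\infty$, along a subsequence there are $\delta_n\to0$ and $w_n\in A_n$ vanishing outside $B_{\delta_n}(K)$, with $\|w_n\|_2=1$ and $\limsup\|\nabla w_n\|_2\leq k_*$. The spectral measure of $w_n$ for $\cL_n$ has first moment $\|\nabla w_n\|_2^2$. So a subsequence of these measures converges weakly to a probability measure $\mu$, whose support contains a point $\lambda\leq k_*^2$.

Let $h$ be real, continuous and supported in $[\lambda-\varepsilon,\lambda+\varepsilon]$, with $h(\lambda)=1$. Then $\|h(\cL_n)w_n\|_2^2\to\int h^2\,d\mu>0$. For $f\in L^2(\Omega\setminus K)$, Lemma~\ref{calculus} gives
$$(h(\cL_n)w_n,f)=(w_n,h(\cL)f)+o(1)\to0.$$
Hence $z_n=h(\cL_n)w_n/\|h(\cL_n)w_n\|_2$ satisfies $z_n\rightharpoonup0$ and $\|(\cL_n-\lambda)z_n\|_2\leq\varepsilon$. Let $\varepsilon\to0$ diagonally and apply Lemma~\ref{localize} with $C_n=0$. We obtain $\sqrt\lambda\in\Sigma$, and so $\sqrt\lambda=k_*$.
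\end{proof}

\subsection{Reduction to a ball}

Let $\mathcal{Q}=\{k\in\mathbb{C}:\ \re k>0,\ \im k\geq0\}$. For $k\in\mathcal Q$, the outgoing solution outside $\Omega$ whose trace is a spherical harmonic $Y$ of degree $l$ is
$$r^{1-N/2}\frac{H_m(kr)}{H_m(k)}Y,\qquad m=l+N/2-1,$$
where $H_m$ is the Hankel function of the first kind. So the exterior Dirichlet-to-Neumann map $\Lambda(k):H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ multiplies $Y$ by $\Lambda_l(k)=1-N/2+kH_m'(k)/H_m(k)$. It is invertible, and holomorphic in a neighbourhood of $\mathcal Q$. We use the following classical properties, which follow from the Wronskian, Nicholson's formula and the asymptotics of Hankel functions, see \cite{Wat}. For $k>0$,
$$\re\Lambda_l(k)\leq0,\qquad\im\Lambda_l(k)=\theta_l(k)^2,\qquad\theta_l(k)=\sqrt{2/\pi}\,|H_m(k)|^{-1}>0,$$
and $\theta_l(k)\to0$ as $l\to\infty$, locally uniformly in $k$. For small $k>0$,
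\begin{equation}\label{smallk}
\|\Lambda(k)\|\leq C,\qquad-\re\Lambda_0(k)\geq c/|\log k|.
\end{equation}
Let $\Theta=\Theta(k)$ be the compact injective operator on $L^2(\Gamma)$ that multiplies harmonics of degree $l$ by $\theta_l(k)$. We set
$$a_k(u,\varphi)=e_k(u,\varphi)-\langle\Lambda(k)u,\varphi\rangle,\qquad b_{k,d}=\partial_ru^i-\Lambda(k)u^i.$$
Problem \eqref{scat} is equivalent to finding $u\in A$ with $a_k(u,\varphi)=\langle b_{k,d},\varphi\rangle$ for all $\varphi\in A$.

For any complex $k$ and any $v\in A$,
\begin{equation}\label{UC}
v=0\text{ on }\Gamma\ \text{ and }\ e_k(v,\varphi)=0\text{ for all }\varphi\in C_c^\infty(\R^N\setminus K)\quad\Longrightarrow\quad v=0.
\end{equation}
Indeed, the extension of $v$ by zero solves the Helmholtz equation in the connected set $\R^N\setminus K$.

For $k>0$ we have $-\im a_k(u,u)=\|\Theta u\|_{L^2(\Gamma)}^2$. By \eqref{UC} and the Fredholm alternative, $a_k$ induces an isomorphism of $A$ onto its antidual. The same holds for $\im k>0$. In that case $-\langle\Lambda(k)u,u\rangle$ is the integral of $|\nabla v|^2-k^2|v|^2$ outside $\Omega$, where $v$ is the outgoing extension of $u$, and therefore
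\begin{equation}\label{coercive}
-\im\big(\bar k\,a_k(u,u)\big)\geq\im k\,\big(\|\nabla u\|_2^2+|k|^2\|u\|_2^2\big).
\end{equation}
This inequality uses no relation between $u$, $\nabla u$ and the trace. So it also applies to the difference of an element of $A_n$ and an element of $A$.

For $k\in\mathcal Q$ and $g\in L^2(\Gamma)$, let $U_K(k)g\in A$ solve $a_k(u,\varphi)=\langle g,\varphi\rangle$ for all $\varphi\in A$, and let $G_K(k)g\in L^2(\Gamma)$ be its trace. These operators are norm continuous on $\mathcal Q$ and holomorphic in its interior. For $k>0$ put $T_K(k)=\Theta G_K(k)\Theta$. If $u=U_K(k)\Theta g$, then $\|\Theta u\|^2=-\im\langle g,\Theta u\rangle$. Hence
\begin{equation}\label{contraction}
\|T_K(k)\|\leq1.
\end{equation}
The far-field pattern of the outgoing extension of $\psi$ is $k^{-1/2}V_1\Theta\psi$. The expansion of a plane wave in spherical harmonics gives
\begin{equation}\label{herglotz}
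\int_\Gamma b_{k,d}\,g(d)\,d\sigma(d)=k^{1/2}c(k)\Theta V_2g,\qquad c(k)=2(2\pi/k)^{(N-1)/2}.
\end{equation}
Here $V_1$ and $V_2$ multiply harmonics of degree $l$ by numbers of modulus one that depend on $l$, $k$ and $N$. Consequently
\begin{equation}\label{FT}
\|F_{K_n}(k)-F_K(k)\|=c(k)\|T_{K_n}(k)-T_K(k)\|.
\end{equation}

\subsection{Stability for most wavenumbers}

We need the weak type inequality for the Hilbert transform of functions with values in a separable Hilbert space, \cite[Chapter~II, \S5]{Ste}. There is an absolute constant $c_0$ such that, for integrable $f$ and $s>0$,
\begin{equation}\label{weaktype}
\Big|\Big\{\lambda\in\R:\ \Big\|\mathrm{p.v.}\!\int\frac{f(t)}{t-\lambda}\,dt\Big\|>s\Big\}\Big|\leq\frac{c_0}s\int\|f(t)\|\,dt.
\end{equation}
By approximating Dirac masses and using Fatou's lemma, the same bound holds for a finite sum $\sum_jf_j/(t_j-\lambda)$, with $\sum_j\|f_j\|$ in place of $\int\|f\|$.

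\begin{lem}\label{aelemma}
Assume \textnormal{(M)}. Every subsequence has a further subsequence along which, for almost every $\lambda>0$, we have $W_n(\lambda)g\to W(\lambda)g$ in $L^2(D_\delta)$ for all $\delta$ and all $g\in L^2(\Gamma)$.
\end{lem}

\begin{proof}
Let $I$ and $I'$ be compact intervals that miss the spectrum of $\cL$, with $I$ in the interior of $I'$. Let $\phi_j^n$ be an orthonormal basis of eigenfunctions of $\cL_n$, with eigenvalues $\lambda_j^n$. We claim that
\begin{equation}\label{weyl}
m_n:=\sup_{x\in\overline{D_\delta}}\ \sum_{\lambda_j^n\in I'}|\phi_j^n(x)|^2\to0,
\end{equation}
although the number of terms may be unbounded.

The sum is the maximum of $|v(x)|^2$ over all $v=\sum_{\lambda^n_j\in I'}c_j\phi_j^n$ with $\|v\|_2\leq1$. So it suffices to show that any sequence $v_n$ of such functions tends to zero uniformly on $\overline{D_\delta}$. The function $\sum c_j\phi_j^n(x)\cosh\big(t\sqrt{\lambda_j^n}\,\big)$ is harmonic in $(\Omega\setminus K_n)\times(-1,1)$ and has zero normal derivative on $\Gamma\times(-1,1)$. Its $L^2$ norm is bounded in terms of $I'$. By elliptic estimates, $\eta_\delta v_n$ is bounded in $C^1(\overline\Omega)$ for $n$ large. Now take a continuous $h$ equal to $1$ on $I'$, with compact support disjoint from the spectrum of $\cL$. Since $v_n=h(\cL_n)v_n$, Lemma~\ref{calculus} gives $(v_n,f)\to0$ for $f\in L^2(\Omega\setminus K)$. The Arzel\`a--Ascoli theorem proves \eqref{weyl}.

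Let $\beta$ be continuous and supported in $I'$, with $0\leq\beta\leq1$ and $\beta=1$ near $I$. For $\lambda\in I$ put $h_\lambda(t)=(1-\beta(t))(t+1)/(t-\lambda)$. Away from the eigenvalues, the eigenfunction expansion reads
$$W_n(\lambda)g=h_\lambda(\cL_n)W_n(-1)g+Z_n(\lambda)g,\qquad Z_n(\lambda)g=\sum_j\frac{\beta(\lambda_j^n)\langle g,\phi_j^n\rangle\phi_j^n}{\lambda_j^n-\lambda}.$$
By Lemma~\ref{calculus}, the first term tends to $h_\lambda(\cL)W(-1)g=W(\lambda)g$. We regard the numerators in $Z_n$ as Hilbert--Schmidt operators from $L^2(\Gamma)$ to $L^2(D_\delta)$. The sum of their norms is at most
$$\sum_{\lambda_j^n\in I'}\|\phi_j^n\|_{L^2(\Gamma)}\|\phi_j^n\|_{L^2(D_\delta)}\leq Cm_n.$$
By \eqref{weaktype}, $\|Z_n(\lambda)\|\to0$ in measure on $I$, hence almost everywhere along a subsequence. A diagonal argument over countably many $I$ and $\delta$ ends the proof.
\end{proof}

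\begin{teo}\label{measuretheo}
Let $K_n$ and $K$ be scatterers satisfying \eqref{upper}. The following are equivalent.
\begin{enumerate}[a)]
\item Condition \textnormal{(M)} holds.
\item For every $\delta>0$, the functions
$$\varepsilon_n(k)=\sup_{d\in\Gamma}\ \sup_{x\notin B_\delta(K)}(1+|x|)^{(N-1)/2}|u_{K_n,k,d}(x)-u_{K,k,d}(x)|$$
tend to zero in measure on every bounded interval of $(0,\infty)$.
\item $\|F_{K_n}(k)-F_K(k)\|\to0$ in measure on some set $J\subset(0,\infty)$ of positive measure.
\end{enumerate}
\end{teo}

\begin{proof}
Assume a). It is enough to prove that $\varepsilon_n\to0$ almost everywhere along a subsequence given by Lemma~\ref{aelemma}. Fix $k$ such that the conclusion of the lemma holds at $\lambda=k^2$ and $k^2$ is not an eigenvalue of $\cL$ or of any $\cL_n$. By the uniform boundedness principle, the operators $W_n(k^2):L^2(\Gamma)\to L^2(D_\delta)$ are uniformly bounded for each $\delta$.

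Let $d_n\to d$ along a further subsequence. Put $u_n=u_{K_n,k,d_n}$, $g_n=\partial_ru_n|_\Gamma$ and $s_n=1+\|g_n\|_{L^2(\Gamma)}$. Inside $\Omega$ we have $u_n=W_n(k^2)g_n$. Outside $\Omega$, $u_n^s$ is the outgoing solution with Neumann datum $g_n-\partial_ru^i_n$. Hence $u_n/s_n$ is bounded in $L^2_{loc}(\R^N\setminus K)$. By interior estimates, a subsequence converges in $C^1_{loc}(\R^N\setminus K)$ to some $v$, and we may assume $1/s_n\to\sigma$.

Then $g_n/s_n\to g=\partial_rv$ in $L^2(\Gamma)$, and $\sigma+\|g\|_{L^2(\Gamma)}=1$. In the limit, $v=W(k^2)g$ in $\Omega\setminus K$ and $v-\sigma u^i$ is outgoing. By uniqueness $v=\sigma u_{K,k,d}$. If $\sigma$ were zero, $g$ would vanish too, so $\sigma>0$. Thus $u_n-u_{K,k,d_n}\to0$ in $C^1_{loc}(\R^N\setminus K)$. Green's representation formula on $\Gamma$ gives the weighted uniform convergence for $|x|\geq2$. As the directions were arbitrary, $\varepsilon_n(k)\to0$. This proves b).

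Since $|u^\infty_{K_n,k,d}-u^\infty_{K,k,d}|\leq\varepsilon_n(k)$, b) implies c).

Assume c), with $J\subset(k_1,k_2)$ and $0<k_1<k_2<\infty$. Let $D$ be the open upper half-disc with diameter $[k_1,k_2]$. For spherical harmonics $Y$, $Y'$ of degrees $l$, $l'$, set
$$f_n(k)=(k-k_1)(k-k_2)\langle(G_{K_n}(k)-G_K(k))Y,Y'\rangle.$$
This function is holomorphic in $D$ and continuous on $\overline D$. On the diameter, the last factor equals $\langle(T_{K_n}-T_K)Y,Y'\rangle/(\theta_l\theta_{l'})$. By \eqref{contraction} and \eqref{FT}, it is uniformly bounded there and tends to zero in measure on $J$. On the semicircle the same factor is at most $C/\im k$ by \eqref{coercive}, while $|(k-k_1)(k-k_2)|=(k_2-k_1)\im k$. So $|f_n|\leq C$ on $\overline D$, uniformly in $n$.

For $0<\varepsilon<C$, the two-constants theorem gives $|f_n(k)|\leq C(\varepsilon/C)^{\omega_n}$, where $\omega_n$ is the harmonic measure at $k$ of $J\cap\{|f_n|<\varepsilon\}$. Since $\omega_n$ tends to the harmonic measure of $J$, which is positive, $f_n\to0$ in $D$.

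Fix $k\in D$, and let $u_n=U_{K_n}(k)Y$ and $u=U_K(k)Y$. By \eqref{coercive}, $u_n$ is bounded. If $u_n\rightharpoonup v$ along a subsequence, then $v=u$ on $\Gamma$ by what we have just proved. Also $a_k(v-u,\varphi)=0$ for $\varphi\in C_c^\infty(\R^N\setminus K)$. Thus $v=u$ by \eqref{UC}. It follows that
$$a_k(u_n-u,u_n-u)=\langle Y,u_n\rangle-a_k(u_n,u)-a_k(u,u_n)+a_k(u,u)\to0,$$
and $u_n\to u$ in $X$ by \eqref{coercive}.

Let $A_0$ be the closed subspace of those elements of $A$ that are strong limits of elements of $A_n$. It contains every $U_K(k)Y$ and the restrictions of the functions of $C_c^\infty(\R^N\setminus K)$. Let $y\in A$ be orthogonal to $A_0$, and let $z\in A$ solve $a_k(\varphi,z)=(\varphi,y)_X$ for all $\varphi\in A$. The choice $\varphi=U_K(k)Y$ gives $\langle Y,z\rangle=0$ for all $Y$, so $z=0$ on $\Gamma$. Then $e_{\bar k}(z,\varphi)=0$ for $\varphi\in C_c^\infty(\R^N\setminus K)$. By \eqref{UC}, $z=0$. Hence $y=0$ and $A_0=A$, which is a).
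\end{proof}

\subsection{Stability near a given wavenumber}

\begin{prop}\label{stable}
Assume \textnormal{(M)} and let $I\subset(0,\infty)\setminus\Sigma$ be compact. Then $u_{K_n,k,d}\to u_{K,k,d}$ in $X$, uniformly for $k\in I$ and $d\in\Gamma$.
\end{prop}

\begin{proof}
Let $k_n\to k\in I$ and $d_n\to d$ along a subsequence. Take $v_n\in A_n$ converging to $u=u_{K,k,d}$ and put $z_n=u_{K_n,k_n,d_n}-v_n$. Since $u$ depends continuously on $(k,d)$, it suffices to prove that $z_n\to0$.

If $\varphi_n\in A_n$ and $\varphi_n\rightharpoonup\varphi$, then
$$a_{k_n}(z_n,\varphi_n)=\langle b_{k_n,d_n},\varphi_n\rangle-a_{k_n}(v_n,\varphi_n)\to\langle b_{k,d},\varphi\rangle-a_k(u,\varphi)=0.$$
Hence the norm of $a_{k_n}(z_n,\cdot)$ on $A_n$ tends to zero. Suppose that $\|z_n\|_X\geq c>0$ along a subsequence. We may assume that $y_n=z_n/\|z_n\|_X\rightharpoonup y$. By (M), $a_k(y,\varphi)=0$ for all $\varphi\in A$, so $y=0$. Lemma~\ref{localize}, applied to $y_n$ with $C_n=\Lambda(k_n)$, gives $k\in\Sigma$, a contradiction.
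\end{proof}

A quasimode may be coupled to the exterior arbitrarily weakly. Nevertheless it always has an effect of order one on the far field.

\begin{prop}\label{unstable}
Assume \textnormal{(M)} and let $k_0\in\Sigma$, $k_0>0$. Choose $t\in(-1,0)$ such that $\tau=1/(t-\rmi)$ is not in the spectrum of the compact operator $T_K(k_0)$. Along a subsequence there are $k_n\to k_0$ such that $\tau$ is an eigenvalue of $T_{K_n}(k_n)$. Along this subsequence,
$$\liminf_n\|F_{K_n}(k_n)-F_K(k_n)\|>0.$$
\end{prop}

\begin{proof}
For $k>0$ let $C(k)=\re\Lambda(k)+t\Theta(k)^2$. This operator is nonpositive and real analytic in $k$. Consider the Hermitian form
$$q_k(u,\varphi)=e_k(u,\varphi)-\langle C(k)u,\varphi\rangle=a_k(u,\varphi)-(t-\rmi)\langle\Theta^2u,\varphi\rangle.$$
Let $u\neq0$ be in the kernel of $q_k$ on $A_n$, and put $g=\Theta u$. Then $u=(t-\rmi)U_{K_n}(k)\Theta g$, so $g\neq0$ and $T_{K_n}(k)g=\tau g$. For the same reason $q_{k_0}$ has trivial kernel on $A$. We look for $k_n\to k_0$ such that $q_{k_n}$ has a nontrivial kernel on $A_n$.

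The forms $q_k$ on $A_n$ define a self-adjoint holomorphic family of type (B) in $L^2(\Omega\setminus K_n)$, with compact resolvent. By \cite[Chapter~VII, Theorem~3.9 and \S4]{Kat}, all its eigenvalues, and corresponding normalized eigenfunctions, can be arranged in real analytic branches $\mu(k)$, $\phi(k)$. They satisfy
\begin{equation}\label{slope}
\mu'(k)=-2k-\langle C'(k)\phi(k),\phi(k)\rangle.
\end{equation}

We claim that there are $\varepsilon\in(0,k_0)$ and $n_0$ such that, for every $n\geq n_0$ and every branch,
\begin{equation}\label{box}
|k-k_0|\leq\varepsilon\ \text{ and }\ |\mu(k)|\leq\varepsilon\quad\Longrightarrow\quad\mu'(k)\leq-k_0.
\end{equation}
Otherwise, along a subsequence, we find $\kappa_n\to k_0$ and normalized eigenfunctions $\phi_n\in A_n$ of $q_{\kappa_n}$, with eigenvalues tending to zero and slopes larger than $-k_0$. They are bounded in $X$ because $C(k)\leq0$. By (M), their weak limits lie in the kernel of $q_{k_0}$ on $A$, so $\phi_n\rightharpoonup0$. By Lemma~\ref{localize}, $\phi_n\to0$ in $H^{1/2}(\Gamma)$. Then the slopes tend to $-2k_0$ by \eqref{slope}, a contradiction.

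Let $w_n$ be a quasimode at $k_0$. It vanishes on $\Gamma$, so the norm of $q_{k_0}(w_n,\cdot)$ on $A_n$ tends to zero. It follows that $q_{k_0}$ has eigenvalues $\mu_n\to0$ on $A_n$. Indeed, if the spectra stayed away from zero along a subsequence, the solutions $\varphi_n$ of $q_{k_0}(\cdot,\varphi_n)=(\cdot,w_n)$ would be bounded in $X$, and $1=q_{k_0}(w_n,\varphi_n)$ would tend to zero.

Follow the branch through $(k_0,\mu_n)$, to the right if $\mu_n>0$ and to the left if $\mu_n<0$. By \eqref{box}, for $n$ large it vanishes at some $k_n$ with $|k_n-k_0|\leq|\mu_n|/k_0$. This proves the first assertion.

Finally, $\|(T_K(k)-\tau)^{-1}\|\leq C$ near $k_0$, while $T_{K_n}(k_n)-\tau$ is not invertible. Hence $\|T_{K_n}(k_n)-T_K(k_n)\|\geq1/C$, and \eqref{FT} applies.
\end{proof}

\begin{teo}\label{localtheo}
Let $K_n$ and $K$ be scatterers satisfying \eqref{upper}, and let $k_0>0$. The following are equivalent.
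\begin{enumerate}[a)]
\item Condition \textnormal{(M)} holds and $k_0\notin\Sigma$.
\item $u_{K_n,k,d}\to u_{K,k,d}$ in $X$, uniformly for $d\in\Gamma$ and $k$ in a neighbourhood of $k_0$.
\item $\|F_{K_n}(k)-F_K(k)\|\to0$ uniformly for $k$ in a neighbourhood of $k_0$.
\end{enumerate}
\end{teo}

\begin{proof}
Since $\Sigma$ is closed, a) implies b) by Proposition~\ref{stable}. The far-field pattern depends continuously on the trace on $\Gamma$, so b) implies c). If c) holds, Theorem~\ref{measuretheo} gives (M), and then Proposition~\ref{unstable} gives $k_0\notin\Sigma$.
\end{proof}

\begin{cor}\label{rangecor}
Let $0<\overline k\leq\infty$. We have
$$\sup_{0<k\leq k'}\ \sup_{d\in\Gamma}\|u_{K_n,k,d}-u_{K,k,d}\|_X\to0\quad\text{for every }k'\in(0,\overline k)$$
if and only if \textnormal{(M)} holds and $k_*\geq\overline k$.
\end{cor}

\begin{proof}
We begin with small wavenumbers. By compactness and connectedness,
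\begin{equation}\label{poincare}
\|v\|_2^2\leq C_P\big(\|\nabla v\|_2^2+|\langle v,1\rangle|^2\big)\quad\text{for all }v\in A.
\end{equation}
With \eqref{smallk}, this gives $\re a_k(v,v)\geq c\|v\|_X^2/|\log k|$ for small $k$. For $v=u_{K,k,d}-\chi_{\Omega\setminus K}$ we have
$$|a_k(v,\varphi)|=|\langle\partial_ru^i-\Lambda(k)(u^i-1),\varphi\rangle+k^2(1,\varphi)|\leq Ck\|\varphi\|_X.$$
Hence, with $C$ and $k_1$ depending only on $N$, $R$ and $C_P$,
\begin{equation}\label{low}
\|u_{K,k,d}-\chi_{\Omega\setminus K}\|_X\leq Ck|\log k|\quad\text{for }0<k\leq k_1.
\end{equation}

Assume (M) and $k_*\geq\overline k$. Then \eqref{poincare} holds on $A_n$ for $n$ large, with a uniform constant. Otherwise there would be $z_n$ with $\|z_n\|_2=1$, $\nabla z_n\to0$ and $\langle z_n,1\rangle\to0$. Then $z_n\rightharpoonup0$, and Lemma~\ref{localize} would give $0\in\Sigma$, against Lemma~\ref{threshold}. So \eqref{low} holds for $K_n$, uniformly in $n$. By Lemma~\ref{threshold} and Proposition~\ref{stable}, the fields converge uniformly on $[\varepsilon,k']$ for each $\varepsilon>0$. For $k\leq\varepsilon$ they differ from their values at $k=\varepsilon$ by $O(\varepsilon|\log\varepsilon|)$, by \eqref{low}. This proves uniform convergence on $(0,k']$.

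Conversely, assume the convergence. Theorem~\ref{localtheo} gives (M) and $\Sigma\cap(0,\overline k)=\emptyset$. By Lemma~\ref{threshold}, it remains to exclude a quasimode $w_n$ at $0$. By \eqref{low} for $K$, we have $\|u_{K_n,k,d}\|_2\leq C$ for $k$ small and $n$ large. We use the eigenfunction expansion of the Neumann Laplacian of $\R^N\setminus K_n$, \cite[Lecture~6]{Wil}. It says that the spectral measure of $w_n$ gives $[0,\varepsilon^2]$ the mass
$$(2\pi)^{-N}\int_0^\varepsilon\!\int_\Gamma|(w_n,u_{K_n,k,d})|^2k^{N-1}\,d\sigma(d)\,dk\leq C\varepsilon^N.$$
This mass is at least $1-\varepsilon^{-2}\|\nabla w_n\|_2^2$, which tends to $1$. For $\varepsilon$ small we have a contradiction.
\end{proof}

\begin{oss}
Assume, as in \cite{MR}, Mosco convergence and $\|w\|_{L^p}\leq C\|w\|_X$ on $A_n$ for some $p>2$, uniformly in $n$. The inequality passes to $A$ and gives the compact embeddings. By H\"older's inequality, $\|w\|_2\leq C|B_\delta(K)\setminus K_n|^{1/2-1/p}\|w\|_X$ for the functions in \eqref{kstar}. Thus $k_*=\infty$, and we recover the stability theorem of \cite{MR} for plane waves.

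The condition $k_*=\infty$ also allows arbitrary cusps. Suppose that, in a fixed finite atlas of cylinders, the exteriors of $K_n$ and $K$ are subgraphs of continuous functions $f_n$ and $f$, with $f_n\to f$ uniformly. Then (M) holds because smooth functions are dense in $A$. The one-dimensional Poincar\'e inequality on vertical segments gives $k_*=\infty$. Here no Sobolev inequality with $p>2$ need hold, even for a single $n$.
\end{oss}

\section{Uniform decay for arbitrary scatterers}\label{decaysec}

Inequality \eqref{weaktype} also gives a decay estimate whose constant does not depend on the geometry at all.

\begin{teo}\label{decaytheo}
Let $I\subset(0,\infty)$ be a compact interval. There is a constant $C$, depending only on $N$, $R$ and $I$, with the following property. For every scatterer $K\subset\overline{B_R}$ and every $E>0$ there is a set $J\subset I$ with $|J|\leq C/E$ such that
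$$|u^s_{K,k,d}(x)|\leq E|x|^{-(N-1)/2}\quad\text{for all }k\in I\setminus J,\ d\in\Gamma,\ |x|\geq1.$$
\end{teo}

\begin{proof}
Let $\mathcal N$ be the Neumann Laplacian of $\R^N\setminus K$, and let $O=\Omega\setminus\overline{B_R}$. Fix an integer $m>N/2$. The embedding $\iota:H_0^m(O)\to L^2(\R^N\setminus K)$ is Hilbert--Schmidt, and its Hilbert--Schmidt norm does not depend on $K$.

For $\im z>0$ put $\Phi(z)=\iota^*(\mathcal N-z)^{-1}\iota$. By the spectral theorem, $\im\Phi(z)\geq0$ and
$$\int_\R\operatorname{tr}\im\Phi(\lambda+\rmi\varepsilon)\,d\lambda=\pi\|\iota\|_{HS}^2.$$
Moreover $\re\Phi(\cdot+\rmi\varepsilon)$ is, up to sign, the Hilbert transform of $\im\Phi(\cdot+\rmi\varepsilon)$. We apply \eqref{weaktype} and Chebyshev's inequality in the space of Hilbert--Schmidt operators. This gives
\begin{equation}\label{Phi}
|\{\lambda>0:\ \|\Phi(\lambda+\rmi\varepsilon)\|>s\}|\leq C/s,
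\end{equation}
with $C$ independent of $K$ and $\varepsilon$. For $k$ in the interior of $\mathcal Q$ and $f\in H^m_0(O)$, the restriction of $(\mathcal N-k^2)^{-1}f$ to $\Omega$ solves $a_k(v,\cdot)=(f,\cdot)$. So $\Phi$ extends continuously in operator norm to $(0,\infty)$. By Fatou's lemma, \eqref{Phi} holds for $\varepsilon=0$.

Fix $R<R_1<R_2<1$ and $\chi\in C_c^\infty(B_{R_1})$ equal to $1$ near $\overline{B_R}$. Let $v=u_{K,k,d}-(1-\chi)u^i$ and $f=(\Delta+k^2)((1-\chi)u^i)$. Then $a_k(v,\cdot)=(f,\cdot)$, and $f$ is bounded in $H_0^m(O)$ uniformly for $k\in I$ and $d\in\Gamma$. Hence
$$\|v\|_{H^{-m}(O)}=\|\Phi(k^2)f\|\leq C\|\Phi(k^2)\|.$$
Outside $B_{R_1}$ we have $v=u^s$. Interior estimates bound $u^s$ and $\nabla u^s$ on $\partial B_{R_2}$ by $C\|\Phi(k^2)\|$. Green's representation formula then gives $|u^s(x)|\leq C_1\|\Phi(k^2)\|\,|x|^{-(N-1)/2}$ for $|x|\geq1$. We take $J=\{k\in I:\ C_1\|\Phi(k^2)\|>E\}$.
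\end{proof}

\section{Mosco convergence for unions of hypersurfaces}\label{geosec}

We now look for geometric conditions that imply (M). In this section the compact sets need not be scatterers, and Mosco convergence refers to the subspaces $H^1(\R^N\setminus K_n)$ of $L^2(\R^N,\mathbb{C}^{N+1})$. The setting of \cite[Theorem~3.8]{MR} is recovered by counting the boundary of the ambient domain among the hypersurfaces. Solid obstacles are reduced to their boundaries by \cite[Proposition~2.2]{MR}.

Capacity means $H^1(\R^N)$ capacity, and \emph{quasi every} point means every point outside a set of zero capacity. Sets of $\sigma$-finite $\mathcal H^{N-2}$ measure have zero capacity. If a compact set $E$ has zero capacity, there are smooth functions $0\leq\xi_j\leq1$ that vanish near $E$ and satisfy $\|1-\xi_j\|_{H^1(\R^N)}\to0$. Then $\xi_ju\to u$ in $H^1(U)$ for any open set $U$ and any bounded $u\in H^1(U)$. We use these cutoffs, and the density of bounded functions, as in \cite{Gia,MR}.

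Let $\pi=\{y_N=0\}$. Following \cite{MR}, a compact set $S$ is a \emph{Lipschitz hypersurface} of class $\mathcal B(r,L)$ if for each $x\in S$ there is an $L$-bi-Lipschitz map $\Phi_x:B_r(x)\to\R^N$, with $\Phi_x(x)=0$ and $\Phi_x(S\cap B_r(x))\subset\pi$, for which one of two cases occurs. At \emph{interior} points, $\Phi_x(S\cap B_r(x))$ is a neighbourhood of $0$ in $\pi$. At \emph{boundary} points, it equals $\Phi_x(B_r(x))\cap\pi\cap\{y_{N-1}\geq0\}$. The boundary of $S$ is compact and has finite $\mathcal H^{N-2}$ measure. By \cite[Lemma~3.5]{MR}, the class is closed under Hausdorff convergence, and the boundaries converge as well.

Let $x\in S$ be at distance at least $c\in(0,r]$ from the boundary of $S$, and put $s=c/L$ and $V=\Phi_x^{-1}(B_s)$. By invariance of domain, $\Phi_x$ maps $V$ onto $B_s$, and $\Phi_x(S\cap V)$ is open and closed in $\pi\cap B_s$. So $S$ splits $V$ into the two domains $V^\pm=\Phi_x^{-1}(B_s^\pm)$, where $B^\pm_s=B_s\cap\{\pm y_N>0\}$. We call them the \emph{sides} of $S$ at $x$.

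Within $B_{s/L^3}(x)$ the sides do not depend on the chart, up to order. Indeed, let $\Psi$ be another $L$-bi-Lipschitz chart onto $B_s$ with these properties. The sets $\Psi^{-1}(B^\pm_{s/L^2})$ are connected, lie in $V\setminus S$, and cover $B_{s/L^3}(x)\setminus S$.

\begin{defin}
A sequence of compact sets $K_n$ with $|K_n|\to0$ \emph{seals} $S$ if every interior point $x$ of $S$ is the centre of a ball $B\subset V$ for which there are $\zeta_n\in H^1(B\setminus K_n)$ with $\zeta_n\to\chi_{V^+}$ and $\nabla\zeta_n\to0$ in $L^2(B)$.
\end{defin}

By truncation we may take $0\leq\zeta_n\leq1$. Then $1-\zeta_n$ plays the same role for $V^-$.

\begin{lem}\label{seal}
Let $|K_n|\to0$ and $K_n\supset S_n$. Then $K_n$ seals $S$ in each of the following cases.
\begin{enumerate}[i)]
\item $S_n\in\mathcal B(r,L)$ and $S_n\to S$ in the Hausdorff distance.
\item $S_n=\psi_n(S)$, where the maps $\psi_n:S\to\R^N$ are continuous and converge uniformly to the identity.
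\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ be an interior point of $S$.

In case i), take $x_n\in S_n$ converging to $x$. For $n$ large these points stay at a distance at least $c>0$ from the boundaries. So the sides $V_n^\pm$ of $S_n$ at $x_n$ are defined with the same $s=c/L$. Let $B=B_{s/(2L^3)}(x)$. For $n$ large, the functions $\chi_{V_n^\pm}$ are locally constant on $B\setminus S_n$.

Any subsequence has a further one along which the inverse charts converge uniformly on $B_s$ to an $L$-bi-Lipschitz map $\Psi^{-1}$. This map sends $\pi\cap B_s$ into $S$. If $y\in B_s^\pm$, a fixed ball around $\Psi^{-1}(y)$ lies in $V_n^\pm$ for $n$ large. Thus $\Psi$ is a chart for $S$, and the functions $\chi_{V_n^\pm}$ converge on $B\setminus S$ to the characteristic functions of the two sides. We take as $\zeta_n$ the one that is closer to $\chi_{V^+}$ in $L^2(B)$.

In case ii), extend $\psi_n$ continuously to $\R^N$ so that it still converges uniformly to the identity. Take a ball $B\Subset V$ centred at $x$. Since $\partial V^+\subset S\cup\partial V$, for $n$ large the Brouwer degree $\deg(\psi_n,V^+,y)$ is defined and locally constant for $y\in B\setminus S_n$. It equals $\chi_{V^+}(y)$ when $\dist(y,\partial V^+)>\sup|\psi_n-\mathrm{id}|$. We let $\zeta_n$ be the characteristic function of the set where the degree is $1$.
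\end{proof}

From now on
\begin{equation}\label{union}
K=K^0\cup K^1\cup\dots\cup K^M,
\end{equation}
where $K^0$ is a compact set of zero capacity, possibly empty, and $K^1,\dots,K^M$ are Lipschitz hypersurfaces in any position. Let $Z$ be the union of $K^0$ and of the boundaries of these hypersurfaces. It has zero capacity.

For $x\in K\setminus Z$ let $I(x)=\{i:\ x\in K^i\}$. A ball $B$ centred at $x$ is \emph{small} if it misses $K^i$ for $i\notin I(x)$ and lies in the chart neighbourhood $V$ of $K^i$ for $i\in I(x)$. A \emph{cell} of $B$ is obtained by intersecting $B$ with one side of each $K^i$, $i\in I(x)$. The cells form a finite partition of $B\setminus K$ into open sets, which need not be connected.

\begin{defin}
A point $x\in K\setminus Z$ is \emph{regular} if it has a small ball $B$ with the following property. For every cell $U$, every $u\in H^1(U)$ that vanishes outside a compact subset of $B$ is a limit in $H^1(U)$ of functions of $C_c^\infty(B)$.

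A Lipschitz hypersurface $S$ is \emph{tame} at an interior point $x$ if, in suitable Cartesian coordinates centred at $x$, it coincides near $x$ with the graph of a Lipschitz function $f$ such that $\Delta f$ is a finite measure and the Lipschitz constant of $f$ on $B'_s$ tends to zero with $s$.
\end{defin}

Multiplication by a cutoff shows that the property defining a regular point passes to smaller concentric balls.

\begin{lem}\label{tame}
Let $x\in K\setminus Z$. If the hypersurfaces $K^i$, $i\in I(x)$, all coincide near $x$, or are all tame at $x$, then $x$ is regular.
\end{lem}

\begin{proof}
In the first case the nonempty cells are the two sides of one hypersurface. Even reflection in a chart, followed by a cutoff, extends $u$ to a function of $H_0^1(B)$. This gives the claim.

In the second case take $x=0$ and $B$ sufficiently small. A cell has the form
$$U=\{y\in B:\ h_i(y)>0\text{ for all }i\in I(x)\},\qquad h_i(y)=y\cdot\nu_i-f_i(\Pi_iy).$$
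Here $\nu_i$ is the unit normal to $K^i$ at $0$ that points into the chosen side, and $\Pi_i$ is the orthogonal projection onto $\nu_i^\perp$. The function $f_i$ is as in the definition of tameness, on a neighbourhood of $\Pi_i\overline B$. We may assume $u$ bounded. We first show that, whenever $\nu_i\neq\nu_j$, we may also assume that $u$ vanishes near $E=K^i\cap K^j\cap\overline B$.

Suppose that $\nu_i\neq\pm\nu_j$. For $y,z\in E$, both $|(y-z)\cdot\nu_i|$ and $|(y-z)\cdot\nu_j|$ are at most $\varepsilon|y-z|$, where $\varepsilon$ tends to zero with the radius of $B$. So for $B$ small the projection of $E$ onto $\nu_i^\perp\cap\nu_j^\perp$ is bi-Lipschitz. Then $E$ has zero capacity, and the cutoffs described above apply.

Suppose that $\nu_j=-\nu_i$. Now $E$ may have positive capacity, but $U$ is thin near $E$. The function $g=h_i+h_j=-(f_i+f_j)$ depends only on $y'=\Pi_iy$. It vanishes on $E$ and is positive on $U$. Since $0<h_i<g$ on $U$, the section of $U$ over $y'$ has length at most $\max\{g(y'),0\}$.

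For $0<\varepsilon<1$, let $\chi_\varepsilon(t)$ equal $0$ for $t\leq\varepsilon^2$, equal $1$ for $t\geq\varepsilon$, and equal $\log(t/\varepsilon^2)/|\log\varepsilon|$ in between. Then $t\chi_\varepsilon'(t)^2=\chi_\varepsilon'(t)/|\log\varepsilon|$. Let $\eta\geq0$ be smooth, compactly supported in the domain of $g$, and equal to $1$ on $\Pi_iB$. We obtain
\begin{align*}
|\log\varepsilon|\int_U|\nabla\chi_\varepsilon(g)|^2\,dy&\leq\int\eta\,\nabla g\cdot\nabla\chi_\varepsilon(g)\,dy'\\
&=-\int\eta\,\chi_\varepsilon(g)\,d(\Delta g)-\int\chi_\varepsilon(g)\nabla\eta\cdot\nabla g\,dy'\leq C.
\end{align*}
Also $\chi_\varepsilon(g)\to1$ pointwise in $U$. Hence $\chi_\varepsilon(g)u\to u$ in $H^1(U)$, and $\chi_\varepsilon(g)u$ vanishes near $E$.

After treating all pairs, consider a point $y$ in the support of $u$. The indices with $h_i(y)=0$ share the same $\nu_i$, and $h_i(y)>0$ for the others. Near $y$, the set $U$ is therefore either a full neighbourhood or the epigraph of a maximum of Lipschitz functions. By a partition of unity and reflection, $u$ extends to a function of $H_0^1(B)$.
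\end{proof}

\begin{teo}\label{Moscotheo}
Let $K$ be as in \eqref{union}. The following are equivalent.
\begin{enumerate}[a)]
\item Quasi every point of $K\setminus Z$ is regular.
\item $H^1(\R^N\setminus K_n)$ converges to $H^1(\R^N\setminus K)$ in the sense of Mosco for every sequence of compact sets that satisfies \eqref{upper} and seals $K^1,\dots,K^M$.
\item The same convergence holds whenever $K_n=K^0\cup K_n^1\cup\dots\cup K_n^M$, where $K_n^i\to K^i$ in the Hausdorff distance and $K_n^i\in\mathcal B(r,L)$ for some $r$ and $L$ independent of $n$.
\end{enumerate}
These conditions hold if, for quasi every $x\in K\setminus Z$, the hypersurfaces through $x$ all coincide near $x$ or are all tame at $x$.
\end{teo}

\begin{proof}
Assume a), and let $K_n$ be as in b). By \eqref{upper} and $|K|=0$, weak cluster points belong to $H^1(\R^N\setminus K)$. It remains to approximate a dense subset of this space.

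To each regular point attach a small ball on which the definition of regularity holds and the sealing functions of all the hypersurfaces through the point are defined. Let $O$ be the union of these balls and $\R^N\setminus K$. Its complement is compact and has zero capacity. So functions with compact support in $O$ are dense in $H^1(\R^N\setminus K)$.

By a partition of unity, we may assume that $u$ has compact support in $\R^N\setminus K$ or in one of the balls $B$. In the first case $u\in H^1(\R^N\setminus K_n)$ for $n$ large. In the second case, regularity lets us assume $u=\varphi\chi_U$, where $U$ is a cell and $\varphi\in C_c^\infty(B)$. Let $0\leq\zeta_n^i\leq1$ be sealing functions for the sides that define $U$. Then $\varphi\prod_i\zeta_n^i$ belongs to $H^1(\R^N\setminus K_n)$ and converges to $u$ in $L^2$, together with its gradient. This proves b).

Lemma~\ref{seal} shows that b) implies c).

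Assume c) and let $x\in K\setminus Z$. For $i\in I(x)$ let $\Phi^i:V^i\to B_s$ be a chart of $K^i$ at $x$. Take a small ball $B$ contained in every $(\Phi^i)^{-1}(B_{s/2})$. Given a cell $U$, orient the charts so that $U$ lies on the upper sides. Let $\eta\in C_c^\infty(B_s)$ equal $1$ on $B_{s/2}$. Transport the map $y\mapsto y-\eta(y)e_N/n$ by $\Phi^i$ and extend it by the identity. For $n$ large this gives uniformly bi-Lipschitz maps of $\R^N$ that converge to the identity. Let $K_n^i$ be the image of $K^i$, and put $K_n^i=K^i$ for $i\notin I(x)$. These sets satisfy the hypothesis of c), and $K_n\cap B\cap\overline U=\emptyset$.

Let $u\in H^1(U)$ vanish outside a compact subset of $B$. Its extension by zero is in $H^1(\R^N\setminus K)$, so it is a strong limit of functions $u_n\in H^1(\R^N\setminus K_n)$. Take $\xi\in C_c^\infty(B)$ equal to $1$ near the support of $u$. Take $\xi_n\in C_c^\infty(B\setminus K_n)$ equal to $1$ near $\overline U\cap\operatorname{supp}\xi$. Then $\xi\xi_nu_n\in H_0^1(B)$, and its restriction to $U$ is $\xi u_n$, which tends to $u$. Thus $x$ is regular.

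The last assertion follows from Lemma~\ref{tame}.
\end{proof}

Sealing is necessary for Mosco convergence, as one sees by approximating $\chi_{V^+}$ times a cutoff. So, under a) and \eqref{upper}, it is necessary and sufficient. In \cite{MR,FR} the pieces through a point outside a singular set of zero capacity coincide near that point. The Mosco convergence theorems for $H^1$ in those papers are thus covered by the first case of Lemma~\ref{tame}. The second case gives the following result.

\begin{cor}\label{Moscocor}
Let $K_n=\bigcup_{i=1}^MK_n^i$ and $K=\bigcup_{i=1}^MK^i$, where each $K_n^i$ approaches the Lipschitz hypersurface $K^i$ as in i) or ii) of Lemma~\ref{seal}. Suppose that, near quasi every one of its points, each $K^i$ is the graph of a difference of convex functions. Then $H^1(\R^N\setminus K_n)$ converges to $H^1(\R^N\setminus K)$ in the sense of Mosco. This applies in particular to $C^{1,1}$, convex and polyhedral hypersurfaces.
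\end{cor}

\begin{proof}
A convex function on an open subset of $\R^{N-1}$ has a gradient in $BV_{loc}$. It is differentiable outside a set of $\sigma$-finite $\mathcal H^{N-2}$ measure, see \cite{AAC}, and its subdifferential is continuous at each point of differentiability. So near quasi every point $x$, $K^i$ is a graph over its tangent plane at $x$, with Lipschitz constant tending to zero at $x$. The gradient of the new graph function is a smooth function of the old gradient, composed with a bi-Lipschitz change of variables. It is therefore in $BV$. Thus $K^i$ is tame at $x$, and Lemma~\ref{seal} and Theorem~\ref{Moscotheo} apply.
\end{proof}

Whenever these sets are scatterers, Theorem~\ref{measuretheo} gives convergence of their fields in measure with no further hypothesis.

\section{Counterexamples with sound-hard screens}\label{exsec}

We first show that the exceptional wavenumbers in Theorems~\ref{measuretheo} and~\ref{decaytheo} do occur, already for flat screens.

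\begin{prop}
For every $N\geq2$ there is $k_0>0$ with the following properties.
\begin{enumerate}[i)]
\item There are scatterers $K_n$, each made of two parallel discs, that converge to a disc $K$ in the Hausdorff distance and in the sense of Mosco, while $F_{K_n}(k_0)$ does not converge to $F_K(k_0)$ in norm.
\item For any neighbourhood $I$ of $k_0$, the norms $\|u^s_{K,k,d}\|_{L^2(\Gamma)}$ are unbounded as $K\subset\overline{B_R}$ varies among finite unions of disjoint discs, $k\in I$ and $d\in\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B'$ be a ball of $\R^{N-1}$ such that $S=\overline{B'}\times\{0\}$ lies in $B_R\cap\{x_{N-1}>0\}$. Put $S_n=S\cup(S+e_N/n)$. Corollary~\ref{Moscocor} gives Mosco convergence of $S_n$ to $S$.

Let $\psi$ be a normalized Dirichlet eigenfunction of $B'$, with eigenvalue $k_0^2$. Let $w_n=\sqrt n\,\psi(x')$ in $B'\times(0,1/n)$ and $w_n=0$ elsewhere. Then $w_n\in H^1(\Omega\setminus S_n)$ and $\|w_n\|_2=1$. For some $q>2$, Green's formula, H\"older's inequality and the trace inequality from outside the cylinder $B'\times\R$ give
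$$|e_{k_0}(w_n,\varphi)|\leq C\sqrt n\int_{\partial B'\times(0,1/n)}|\varphi|\leq Cn^{1/q-1/2}\|\varphi\|_X.$$
So $k_0$ is trapped. Take $k_n\to k_0$ from Proposition~\ref{unstable}, and put $s_n=k_n/k_0$ and $K_n=s_nS_n$. By scaling, $F_{K_n}(k_0)=s_n^{(N-1)/2}F_{S_n}(k_n)$, which does not converge to $F_S(k_0)$. Corollary~\ref{Moscocor} still applies to $K_n$. This proves i).

For ii), let $\mathcal O$ be the rotation by $\pi/m$ in the plane of $x_{N-1}$ and $x_N$. Put $K=\bigcup_{j=1}^{2m}\mathcal O^jS$ and $K_n=\bigcup_{j=1}^{2m}\mathcal O^jS_n$. The normalized alternating sum of the rotated functions $w_n$ is a quasimode in the subspace $\{w\circ\mathcal O=-w\}$. The forms $q_k$ in the proof of Proposition~\ref{unstable} are invariant under $\mathcal O$, so that proof can be carried out in this subspace.

It yields $n$, a wavenumber $k$ as close to $k_0$ as we wish, and $g\neq0$ with $g\circ\mathcal O=-g$ and $T_{K_n}(k)g=\tau g$, where $|\tau|\geq1/\sqrt2$. Functions on $\Gamma$ with this symmetry contain only harmonics of degree at least $m$. Therefore
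$$\|G_{K_n}(k)\Theta\|\geq\big(\sqrt2\,\max_{l\geq m}\theta_l(k)\big)^{-1}.$$
By \eqref{herglotz}, the left-hand side is at most $C\sup_d\|u_{K_n,k,d}\|_{L^2(\Gamma)}$. The right-hand side tends to infinity with $m$.
\end{proof}

Finally, we show that the regularity in Corollary~\ref{Moscocor} is optimal in the H\"older scale. We construct two graphs that enclose two branching systems of channels. The systems are disjoint, but they touch along a Cantor set, through which they conduct as soon as the graphs are pulled apart. The arrangement of squares is reminiscent of Whitney's example \cite{Whi}.

\begin{teo}\label{countertheo}
Let $N\geq3$. There are $a>0$ and a function $f\geq0$ on $\R^{N-1}$, of class $C^{1,\alpha}$ for every $\alpha<1$, with the following property. Let $K^1$ and $K^2$ be the graphs of $0$ and of $f$ over $\overline{B'_a}$, and set
$$K=K^1\cup K^2,\qquad K_n=(K^1-e_N/n)\cup(K^2+e_N/n).$$
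Then $H^1(\R^N\setminus K_n)$ does not converge to $H^1(\R^N\setminus K)$ in the sense of Mosco.
\end{teo}

\begin{proof}
We start with $N=3$. Distances and neighbourhoods in the plane are taken in the maximum norm. For $j\geq0$ let
$$r_j=2^{-j}\,\frac{j+2}{j+1},\qquad g_j=\frac{r_j}2-r_{j+1}=\frac{2^{-j-1}}{(j+1)(j+2)},\qquad h_j=4^{-j}\Big(1+\frac j8\Big)^8.$$
Then $r_j/g_j=2(j+2)^2$, $g_j/6\leq g_{j+1}\leq g_j/2$, $h_j/4\leq h_{j+1}\leq h_j$, and $h_j\leq Cr_j$.

The square of generation $0$ is $[-r_0,r_0]^2$. A square $Q$ of generation $j$ has centre $c_Q$ and half-side $r_j$. Its four children have centres $c_Q+(\pm r_j/2,\pm r_j/2)$ and half-side $r_{j+1}$. They lie at distance $g_j$ from $\partial Q$ and $2g_j$ from each other. Put $p_Q^\pm=c_Q\pm(r_j,0)$.

With $r=r_j$ and $g=g_j$, let $Y_j$ be the union of the following eight segments:
\begin{gather*}
\{-g/2,\ r-g/2\}\times[-r/2,\,r-g/2],\qquad[-g/2,\,r-g/2]\times\{r-g/2\},\\
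\big([-g,-g/2]\cup[r-g,\,r-g/2]\big)\times\{-r/2,\ r/2\},\qquad[r-g/2,\,r]\times\{0\}.
\end{gather*}
The tree $Y_Q^\pm=c_Q\pm Y_j$ lies in $Q$ and misses the interiors of the children. It joins $p_Q^\pm$ to $p_{Q'}^\pm$ for each child $Q'$. The two trees of $Q$ are at distance $g_j$. Let $T_j^\pm$ be the union of the $Y_Q^\pm$ over generation $j$. We claim that
\begin{equation}\label{sep}
\dist(T_j^\pm,T_i^\mp)\geq g_j/12\quad\text{for }i\geq j.
\end{equation}
For $i=j$ the distance is $g_j$. For $i\geq j+2$, $T_i^\mp$ lies in the squares of generation $j+1$, at distance at least $g_{j+1}$ from their boundaries. For $i=j+1$, the same holds with distance $g_{j+1}/2$, except for the last segment in the list. That segment is within $g_{j+1}/2$ of a point $p_{Q'}^\mp\in T_j^\mp$. This proves \eqref{sep}.

Let $s_j=g_j/100$. Choose a smooth function $\phi_j^\pm\geq0$, equal to $1$ on the $s_j$-neighbourhood of $T_j^\pm$ and supported in its $2s_j$-neighbourhood, with $|D^m\phi_j^\pm|\leq Cg_j^{-m}$ for $m\leq2$. Define
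$$f^\pm=\sum_jh_j\phi_j^\pm,\qquad f=f^++f^-.$$
Since $\sum_jh_jg_j^{-1-\alpha}<\infty$, we have $f\in C^{1,\alpha}$ for every $\alpha<1$. By \eqref{sep}, $f^+f^-=0$. Take $a$ so large that $B'_a$ contains $[-3,3]^{N-1}$. The open sets $U^\pm=\{0<x_N<f^\pm(x')\}$ are disjoint and their boundaries lie in $K$. Hence $u=\chi_{U^+}$ belongs to $H^1(\R^3\setminus K)$ and has zero gradient. Let $U=U^+\cup U^-$.

For $Q$ of generation $j$, let $P_Q^\pm$ and $W_Q^\pm$ be the products with $(0,h_j)$ of the $s_j$-neighbourhoods of $p_Q^\pm$ and $Y_Q^\pm$, respectively. The sets $W_Q^\pm$ of one generation are disjoint subsets of $U^\pm$. For a function $v$, let $v_P$ be its mean over $P$. Let $m_j^\pm(v)$ be the average of $v_{P_Q^\pm}$ over the $4^j$ squares of generation $j$.

The set $W_Q^\pm$ is the union of eight boxes of diameter at most $Cr_j$. Two boxes that come from intersecting segments overlap in volume at least $cg_j^2h_j$. The set $P_Q^\pm$, and the set $P_{Q'}^\pm$ for each child $Q'$, lie each in one of the boxes and have volume at least $cg_j^2h_j$. The Poincar\'e inequality along a chain of these boxes gives
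$$|v_{P_Q^\pm}-v_{P_{Q'}^\pm}|^2\leq\frac{Cr_j^2}{g_j^2h_j}\int_{W_Q^\pm}|\nabla v|^2.$$
Averaging over $Q$ and $Q'$, we find
$$|m_j^\pm(v)-m_{j+1}^\pm(v)|^2\leq\frac{C4^{-j}r_j^2}{g_j^2h_j}\int_U|\nabla v|^2\leq\frac C{(j+1)^4}\int_U|\nabla v|^2.$$
If $v\in C_c^\infty(\R^3)$, then also $|m_j^+(v)-m_j^-(v)|\leq Cr_j\|\nabla v\|_\infty\to0$. Taking square roots and summing over $j$, we obtain
\begin{equation}\label{leak}
|m_0^+(v)-m_0^-(v)|^2\leq C\int_U|\nabla v|^2.
\end{equation}
The compact set $\overline U$ does not meet $K_n$. By cutoff and mollification, \eqref{leak} holds for every $v\in H^1(\R^3\setminus K_n)$, with $C$ independent of $n$. It therefore holds for strong limits of such functions. For $v=u$ its left-hand side is $1$ and its right-hand side is $0$. So $u$ is not such a limit.

For $N>3$, let $f$ be independent of $x_3,\dots,x_{N-1}$. Integrate \eqref{leak} over $(0,1)^{N-3}$ in these variables. The same contradiction arises for $u=\xi(x_3,\dots,x_{N-1})\chi_{U^+}$, where $\xi\in C_c^\infty((-3,3)^{N-3})$ equals $1$ on $[0,1]^{N-3}$.
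\end{proof}

\end{document}
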